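\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\sdet}{\operatorname{det}^{+}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}

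\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Setup}[theorem]{Setup}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Superelliptic Jacobians of arbitrary exponent]{The ``exponential'' torsion of superelliptic Jacobians of arbitrary exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be the Jacobian of the curve $y^m=f(x)$ over a number field containing the $m$-th roots of unity, and let $\ell$ be a prime dividing $m$. We determine the image of the $\ell$-adic representation of $J$, including the determinant, for a generic $f$ of degree $r\ge 7$ (or $r\ge4$ if $m$ is odd). There is no restriction on $m$, on $\ell$ or on $\gcd(m,r)$. We give necessary and sufficient conditions for a particular $f$ to attain this image. For $m=\ell$ we also find an exact formula for the index of the image of the determinant, for which only an upper bound was known.
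\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \textbf{superelliptic curve} of exponent $m$ over a number field $K$ is the smooth projective model of an affine curve
\begin{equation}\label{eqn:curve}
C: y^m=f(x),
\end{equation}
with $f\in K[x]$ separable of degree $r$. The Tate module of its Jacobian $J$ carries a Galois representation $\rho_{J,\ell}:\Gal_K\to\Gl(T_\ell J)$. For primes $\ell\nmid m$ there are many large image results, both for the monodromy of families (see e.g.\ \cite{AC,AP,Ve,Ne}) and for Galois groups (see e.g.\ \cite{LSTX,Go}). The remaining primes are the subject of a question raised by Garnek \cite[Question~1.1]{Ga}.

\begin{question}\label{q}
What is the image of $\rho_{J,\ell}$ when $\ell$ divides $m$?
\end{question}

The answers known to us concern prime exponents. The case $m=2$ is treated in \cite{Y1,Y2,LSTX}. Garnek \cite[Theorem~1.3]{Ga} takes $m=\ell$ odd, $\ell\nmid r$ and $K=\QQ(\zeta_\ell)$. He assumes that $\Gal(f)$ is $2$-transitive and that some prime $\mf p\nmid\ell$ divides $\disc(f)$ exactly once, and describes the image in terms of the group $\mc D_J$ of its determinants. The group $\mc D_J$ itself is determined there up to a bounded index.

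In this article we answer Question~\ref{q} for every exponent and every prime dividing it. We allow $\ell=2$, and $m$ and $r$ may have common factors.

\begin{Setup}\label{setup}
Let $m\ge2$, let $\ell$ be a prime dividing $m$ and let $q$ be the largest power of $\ell$ dividing $m$. Let $K$ be a number field containing the group $\mu_m$ of $m$-th roots of unity. Let $f\in K[x]$ be monic and separable, with roots $\alpha_1,\dots,\alpha_r$, where
\[
r\ge4,\qquad r\ge5\ \text{ if } 2\mid m,\qquad r\ge7\ \text{ if } 6\mid m.
\]
Let $J$ be the Jacobian of \eqref{eqn:curve} and put $T:=T_\ell J$.
\end{Setup}

We now define the group that will turn out to be the image. The group $\mu_m$ acts on $C$ by $(x,y)\mapsto(x,\zeta y)$. Let $t$ be a generator and write $[n]:=1+t+\dots+t^{n-1}$. Then $T$ is a module over the ring
\[
\Lambda:=\ZZ_\ell[t]/([m]),\qquad\text{whose Jacobson radical is}\quad \mf r:=(\ell,\,1-t^{m/q}).
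\]
We regard $\mu_m=\langle t\rangle$ as a subgroup of $\Lambda^\times$. Let $\GU(T)$ be the group of $\Lambda$-linear automorphisms $A$ of $T$ that multiply the Weil pairing by a scalar $\nu(A)\in\ZZ_\ell^\times$, and let $\Un(T):=\ker\nu$. Since $\Lambda[1/\ell]$ is a product of fields, $A$ has a determinant $\det A\in\Lambda[1/\ell]^\times$.

The quotient $T/(1-t)T$ is canonically the $\ell$-primary part of the subgroup of $J$ generated by the differences of the points $P_i:=(\alpha_i,0)$. The group $S_r$ acts faithfully on it by permuting these points (see Section~\ref{sec:prelim}). For $G\subset\GU(T)$ and $S\subset S_r$, let $G^S$ consist of the elements of $G$ that act on $T/(1-t)T$ through $S$. For $A\in\GU(T)^{S_r}$ put $\sdet A:=\sgn(A)\det A$, where $\sgn(A)$ is the sign of the corresponding permutation.

We identify the non-trivial characters $\chi:\mu_m\to\overline\QQ_\ell^\times$ with the homomorphisms $\Lambda\to\overline\QQ_\ell$. For a prime $\mf q\nmid m$ of $K$, let $\chi_{\mf q}$ be the composition of $\chi$ with the $m$-th power residue symbol. Fix a non-trivial additive character $\psi$ of $\mc O_K/\mf q$ and put $g(\chi):=-\sum_{x\ne0}\chi_{\mf q}(x)\psi(x)$. For the trivial character put $g(1):=N\mf q$. Define the Jacobi sum $\jj_{\mf q}\in\Lambda[1/\ell]^\times$ by
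\[
\chi(\jj_{\mf q})=\chi_{\mf q}(-1)^{r(r-1)/2}\,\frac{g(\chi)^r}{g(\chi^r)}\qquad\text{for all }\chi\neq1 .
\]
Let $\mc D\subset\Lambda[1/\ell]^\times\times\ZZ_\ell^\times$ be the closed subgroup generated by $(t,1)$ and all pairs $(\jj_{\mf q},N\mf q)$. Finally, let
\[
\mc G:=\{A\in\GU(T)^{S_r} : (\sdet A,\nu(A))\in\mc D\}.
\]
Up to isomorphism, $\mc G$ depends only on $m$, $\ell$, $r$ and $K$.

\begin{theorem}\label{thm:main}
In Setup~\ref{setup} we have $\rho_{J,\ell}(\Gal_K)\subset\mc G^{\Gal(f)}$. Moreover:
\begin{enumerate}[(a)]
\item $\rho_{J,\ell}(\Gal_K)=\mc G$ if and only if the two groups have the same image in $\Gl(T/\mf r^2T)\times\mc D$.
\item Suppose that for some prime $\mf p\nmid m$ of $K$
\begin{equation}\label{eqn:star}
f\text{ is $\mf p$-integral and }\ord_{\mf p}(\disc(f))=1.
\end{equation}
Then $\rho_{J,\ell}(\Gal_K)=\mc G$ if and only if the two groups have the same image in $\Gl(T/\mf rT)$. If $m$ is a power of $\ell$, this happens if and only if $\Gal(f)=S_r$.
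\item $\rho_{J,\ell}(\Gal_K)=\mc G$ for a set of density one of monic polynomials $f\in\mc O_K[x]$ of degree $r$.
\end{enumerate}
\end{theorem}

In (c), the polynomials are ordered by any fixed norm on the space $(\mc O_K\otimes\mathbb R)^r$ of coefficients. The hypotheses of \cite[Theorem~1.3]{Ga} force $\Gal(f)=S_r$, because \eqref{eqn:star} supplies a transposition. That theorem is therefore a special case of (b).

If $\gcd(m,r)=1$, then $T/\mf rT$ is the sum of $T/(\ell,1-t)T$ and the $\ell$-torsion of the Jacobian of $y^{m/q}=f(x)$, a curve of exponent prime to $\ell$. Thus (b) says that the ``exponential'' torsion imposes no condition besides $\Gal(f)=S_r$.

The bound on $r$ cannot be lowered when $4\mid m$ or $6\mid m$. For $4\mid m$, $r=4$, and for $6\mid m$, $r=6$, the part of $J$ on which $t$ has order $4$, respectively $6$, has definite signature. It is then geometrically isogenous to a power of a CM elliptic curve, and the Galois image is never open in $\mc G$. We make no claim about the other small degrees.

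For prime powers $m$ coprime to $r$ there is an explicit criterion with no hypothesis on $\Gal(f)$ or on the discriminant. Let $L/K$ be the abelian extension cut out by the character $\Gal_K\to\mc D/\mu_m$, $\mathrm{Frob}_{\mf q}\mapsto(\jj_{\mf q},N\mf q)$. It does not depend on $f$ and is unramified outside $m$ (see Proposition~\ref{prop:det}).

\begin{theorem}\label{thm:kummer}
In Setup~\ref{setup}, suppose that $m$ is a power of $\ell$ and that $\ell\nmid r$. Then $\rho_{J,\ell}(\Gal_K)=\mc G^{\Gal(f)}$ if and only if
\[
\bigl[L\bigl(\alpha_1,\dots,\alpha_r,\sqrt[\ell]{\alpha_i-\alpha_j}:i\ne j\bigr):L\bigr]=|\Gal(f)|\cdot\ell^{\binom r2}.
\]
\end{theorem}

The plan of lifting from the square of the radical comes from \cite{Ga}, where it is credited to Lombardo. For general $m$ the ring $\Lambda$ is not a maximal order, the module $T$ need not be free, and we have no description of the second layer by radicals. We use the braid group instead. A prime as in \eqref{eqn:star} puts a half twist into the Galois image. The key point is that conjugates of a half twist which generate the monodromy group modulo $\mf r$ generate all of it.

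We then return to the setting of \cite{Ga} and compute $\mc D_J:=\det\rho_{J,\ell}(\Gal_K)$. Let $m=\ell$ be odd, $\ell\nmid r$, $K=\QQ(\zeta_\ell)$ and $\lambda=1-\zeta_\ell$, so that $\Lambda=\ZZ_\ell[\zeta_\ell]$. Let $\omega$ be the Teichm\"uller character, and write $M^{(i)}$ for the $\omega^i$-eigenspace of a $\ZZ_\ell[\Gal(K/\QQ)]$-module $M$. Put
\[
\mc U:=1+\lambda^2\Lambda,\qquad
\mc U_{\ell,r}:=\{u\in\Lambda^\times:u\bar u\in1+\ell(r-1)\ZZ_\ell\},\qquad
c_{\ell,r}:=\prod_{i}(r-\omega(r)^i),
\]
where $i$ runs over $1,3,\dots,\ell-2$. Garnek \cite[Theorem~1.4]{Ga} shows that $[\mc U_{\ell,r}:\mu_{2\ell}\mc D_J]=\ell^\kappa$ with $\kappa\le\ord_\ell(h_\ell^-c_{\ell,r})-1$, where $h_\ell^-$ is the relative class number. Let $\mf X$ be the Galois group of the maximal abelian pro-$\ell$ extension of $K$ unramified outside $\ell$, and let $\mf T$ be its torsion subgroup.

\begin{theorem}\label{thm:DJ}
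With this notation,
\[
\mu_{2\ell}\mc D_J=\mu_{2\ell}\times(1+\ell(r-1)\ZZ_\ell)\times\prod_{i=1,3,\dots,\ell-2}(\mc U^{(i)})^{n_i},
\]
where $n_1=(r-\omega(r))/\ell$ and $n_i=(r-\omega(r)^i)\,|\mf T^{(i)}|$ for $i>1$. In particular
\[
\kappa=\ord_\ell(c_{\ell,r})-1+\ord_\ell|\mf T^-|.
\]
The last term vanishes if and only if $\ell$ does not divide the class number of $\QQ(\zeta_\ell+\zeta_\ell^{-1})$.
\end{theorem}

So the bound of \cite{Ga} is strict at every irregular prime satisfying Vandiver's conjecture. The link between Jacobi sums and that conjecture is due to Iwasawa \cite{Iw}; see also \cite{AN,Gr}.

\begin{example}\label{ex:intro}
Let $m$ be a power of $\ell$ and $K=\QQ(\zeta_m)$.
\begin{enumerate}[(1)]
\item For $y^m=x^5-x-1$ we have $\rho_{J,\ell}(\Gal_K)=\mc G$ for \emph{every} prime power $m$. Indeed, $\disc(f)=19\cdot151$ and one of these primes is unramified in $K$, so \eqref{eqn:star} holds. The group $\Gal(f)$ is normal in $\Gal(f/\QQ)=S_5$ and contains a transposition, so it equals $S_5$.
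\item The polynomial $x^8+x+1$ of \cite[Example~1.6]{Ga} is divisible by $x^2+x+1$, so its Galois group is not $2$-transitive. Theorem~\ref{thm:kummer} applies nevertheless, and gives $\rho_{J,\ell}(\Gal_K)=\mc G^{S_2\times S_6}$ for all $\ell\notin\{2,3,19,14731\}$ (see Example~\ref{ex:x8}).
\end{enumerate}
\end{example}

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} describes $T$ by means of the Burau representation and computes the determinant of Frobenius. In Section~\ref{sec:lifting} we determine the geometric monodromy group and prove the lifting result (Proposition~\ref{prop:lifting}). Theorems~\ref{thm:main} and~\ref{thm:kummer} are deduced in Section~\ref{sec:proofs}. Theorem~\ref{thm:DJ} is proved in Section~\ref{sec:char}.

\section{Preliminaries}\label{sec:prelim}

Setup~\ref{setup} is in force throughout. Subgroups of profinite groups are understood to be closed, and $G'$ is the closed commutator subgroup of $G$. Our rings carry the involution $\bar t=t^{-1}$, and $A^*$ is the conjugate transpose of a matrix $A$.

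\subsection*{The Burau representation}
Let $\mc X$ be the scheme of monic separable polynomials of degree $r$. The curves \eqref{eqn:curve} form a smooth proper family over $\mc X_{\mc O_K[1/m]}$, so $\pi_1(\mc X_{\mc O_K[1/m]})$ acts on $T$. The fundamental group of $\mc X(\CC)$ is the braid group $B_r$, with standard generators $\sigma_1,\dots,\sigma_{r-1}$ and pure subgroup $PB_r$. We write $\Gamma$ for the closure of the image of $B_r$ in $\Gl(T)$.

Let $\Sigma$ be the square matrix of size $r-1$ with $1$ on the diagonal, $-1$ just above it and $0$ elsewhere. Put
\[
H:=\Sigma+t\Sigma^T,\qquad h(x,y):=x^*Hy.
\]
Then $H^*=\bar tH$ and $\det H=[r]$. The following description is classical, see \cite{Ph,Mc,Ve}. The first homology $V$ of the affine curve, with coefficients in $\ZZ_\ell$, is a free $\Lambda$-module. It has a basis $e_i=(1-t)\gamma_i$, $1\le i\le r-1$, where $\gamma_i$ is a path from $P_{i+1}$ to $P_i$. For a suitable choice of $t$ and of the paths:
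\begin{itemize}
\item the intersection number of $x$ and $y$ is, up to a fixed sign, the coefficient of $1$ in $(1-\bar t)h(x,y)\in\ZZ_\ell[t]/(t^m-1)$;
\item $T=V/V^\perp$, where $V^\perp=\ker H$;
\item $\sigma_i$ acts as $1-e_ie_i^*H$, which has determinant $-t$.
\end{itemize}
In particular, $\Un(T)$ is the group of isometries of $h$ on $T$.

The map $x\mapsto(1-t)^{-1}x$ embeds $T/(1-t)T$ in $J[\ell^\infty]$, compatibly with the actions of $\Gal_K$ and $B_r$. By the Abel--Jacobi theorem it sends $e_i$ to the $\ell$-primary part of $P_i-P_{i+1}$. So both groups act on $T/(1-t)T$ through their permutation action on the roots. The quotient $T/(\ell,1-t)T$ is the sum-zero subspace of $\FF_\ell^r$, or that space modulo the constant vectors. In our range $S_r$ acts faithfully on it.

\subsection*{Blocks}
The ring $\Lambda$ is a product of local rings. A \textbf{block} is a local factor stable under the involution, or the product of two factors exchanged by it. For a block $R$ we write $V_R$, $T_R$, $\Gamma_R$, etc.\ for the projections to $R$. We put $\mf m:=\mf rR$ and $k:=R/\mf m$, and let $k_0\subset k$ be the field fixed by the involution.

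The \textbf{principal} block is $R_0:=\ZZ_\ell[t]/([q])$. In any other block $1-t$ is a unit. There we write $-t=\xi w$, where $\xi$ has order prime to $\ell$ and $w$ has order $q$. Then
\[
R=W[w]/(w^q-1),\qquad \mf m=(\ell,w-1),
\]
where $W=\ZZ_\ell[\xi]$ is \'etale over $\ZZ_\ell$. There are two possibilities.
\begin{itemize}
\item $R$ is \textbf{symplectic}: $\xi=1$. Then $\ell$ is odd, $m$ is even, $k=\FF_\ell$, and $h$ is alternating modulo $\mf m$. There is at most one such block.
\item $R$ is \textbf{unitary}: $\xi$ has order at least $3$. Then $k$ is a quadratic extension of $k_0$, or $k=k_0\times k_0$.
\end{itemize}

Put $d:=\gcd(m,r)$, $\delta:=[d]$ and $\delta':=[m]/[d]$. In $\Lambda$ we have $([r])=(\delta)$, and the ideals $(\delta)$ and $(\delta')$ are annihilators of each other. Call a block \textbf{regular} if $[r]$ is a unit in it; then $T_R=V_R$. Otherwise call it \textbf{singular}. In a singular block $[r]\in\mf m$, so $[r-1]$ is a unit and $h$ is unimodular on $V':=Re_1+\dots+Re_{r-2}$. Hence there is $e'\in V'$ such that $v:=e_{r-1}-e'$ is orthogonal to $V'$, and
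\[
V_R=V'\perp Rv,\qquad h(v,v)R=\delta R,\qquad T_R=V'\perp(R/\delta')v .
\]
Note that $V'$ is the Burau module for $r-1$ strands, for which $R$ is regular.

\begin{lemma}\label{lem:fixed}
Let $P\in\ZZ[t]$ be a monic divisor of $[m]$. Every element of $\ZZ_\ell[t]/(P)$ fixed by the involution is a polynomial in $t+\bar t$.
\end{lemma}
\begin{proof}
Represent the element by a Laurent polynomial $x$ with exponents of absolute value at most $\frac12\deg P$. If $\deg P$ is odd, then $x-\bar x=0$ for reasons of degree. If $\deg P$ is even, then $x-\bar x$ is a constant multiple of $t^{-\deg P/2}P$. The latter is invariant, since $P$ is palindromic. So again $x=\bar x$.
\end{proof}

To treat regular and singular blocks together we use an auxiliary group. Put
\[
\Omega:=(\bar t-1)H=Q-Q^*,\qquad Q:=(\bar t-1)\Sigma .
\]
For any $\ZZ[t^{\pm1}]$-algebra $R$ with a compatible involution, let
\begin{equation}\label{eqn:N}
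\N(R):=\{Z\in M_{r-1}(R): Z-Z^*=Z^*\Omega Z\}.
\end{equation}
The condition says that $Z-Z^*QZ$ is Hermitian. The set $\N(R)$ is a group under $Z\circ Z_1:=Z+Z_1+Z\Omega Z_1$, and the inverse of $Z$ is $-Z^*$. The map $Z\mapsto A_Z:=1+Z\Omega$ is a homomorphism to the isometries of $h$. It is injective if $\det\Omega$ is not a zero divisor. Conjugation by $Z$ is the map $Z_1\mapsto A_ZZ_1A_Z^*$. Under a change of basis we transform $Z$ as a sum of tensors $xy^*$, and $\Omega$ and $Q$ as sesquilinear forms. Let $\SN(R)$ be the subgroup defined by $\det A_Z=1$. For a block $R$, put
\[
\mc S_R:=\{A\in\Un(T_R):\det A=1,\ (A-1)T_R\subset(1-t)T_R\}.
\]

\begin{lemma}\label{lem:SN}
For every block $R$, the map $Z\mapsto A_Z$ induces a surjection $\SN(R)\to\mc S_R$.
\end{lemma}
\begin{proof}
Since $A_Z$ fixes $V_R^\perp$ pointwise, its determinants on $V_R$ and on $T_R$ agree. So the map is well defined. Let $A\in\mc S_R$. As $1-t$ is injective on $T_R$, we can lift $A$ to $\tilde A=1+(\bar t-1)B$, with $B$ an endomorphism of $V_R$ preserving $V_R^\perp$. If $R$ is regular, take $Z=BH^{-1}$.

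Let $R$ be singular, and use the basis $e_1,\dots,e_{r-2},v$. Write $Bv=x+bv$ with $x\in V'$. Then $\delta'x=0$, so $x\in\delta V'$. Write also $\det\tilde A=1+(\bar t-1)c$. Each character $\chi$ of $R$ kills exactly one of $\delta$ and $\delta'$. If $\chi(\delta')=0$, the $\chi$-parts of $V$ and $T$ coincide, so $\chi(c)=0$. If $\chi(\delta)=0$, they differ by the line spanned by $v$, so $\chi(c)=\chi(b)$. Thus $\delta c=0=\delta'(b-c)$, which means that $c\in\delta'R$ and $b-c\in\delta R$. Replacing $Bv$ by $Bv-cv$ gives another lift of $A$, with $Bv\in\delta V_R$. Now $B=ZH$ for some matrix $Z$, and $\tilde A=A_Z$.

Put $F:=Z-Z^*QZ$ and $E:=F-F^*$. Since $\tilde A$ preserves $h$, we have $HEH=0$. As $R$ is reduced, $E$ is concentrated in the last row and column, and has entries in $\delta'R$. Let $Z_1$ be a matrix concentrated in the last row, with entries in $\delta'R$. Then $\Omega Z_1=0$. So adding $Z_1$ to $Z$ changes $E$ by $Z_1-Z_1^*$ and does not change $A$. In this way we can remove the off-diagonal entries of $E$. The last diagonal entry of $F$ is invariant modulo $\delta'$. By Lemma~\ref{lem:fixed} it is the sum of an invariant element and some $a\in\delta'R$. The last diagonal entry of $E$ is then $a-\bar a$, and can be removed as well. We arrive at $E=0$, so $Z\in\SN(R)$.
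\end{proof}

\subsection*{The determinant}
The next formula is of a classical type, going back to Davenport--Hasse and Weil. We include the proof because we need the exact constant.

\begin{proposition}\label{prop:det}
There is a character $\theta:\Gal_K\to\Lambda[1/\ell]^\times$, unramified outside $m$ and independent of $f$, such that $\theta(\mathrm{Frob}_{\mf q})=\jj_{\mf q}$ for all $\mf q\nmid m$. We have
\[
\sdet\circ\rho_{J,\ell}=\eta_f\cdot\theta,
\]
where $\eta_f:\Gal_K\to\mu_m$ is the Kummer character of $\disc(f)$.
\end{proposition}
\begin{proof}
Let $\mf q\nmid m$ be a prime at which $f$ is integral with separable reduction, and let $\FF=\mc O_K/\mf q$. Fix $\chi\ne1$. Let $\epsilon=1$ if $\chi^r=1$, and $\epsilon=0$ otherwise. The points at infinity of $C$ are rational. Hence the Lefschetz formula shows that the trace of $\mathrm{Frob}_{\mf q}$ on the $\chi$-part $T_\chi$ of $T\otimes\overline\QQ_\ell$ is $-\epsilon-\sum_{x\in\FF}\chi_{\mf q}(f(x))$. Applying this over all finite extensions of $\FF$, we get
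\[
(1-X)^\epsilon\det(1-X\,\mathrm{Frob}_{\mf q}\mid T_\chi)=\sum_{a\in\FF[x]\text{ monic}}\chi_{\mf q}(\mathrm{Res}(a,f))X^{\deg a}.
\]
Both sides have degree $r-1$. Let $\mathrm{Nm}$ and $\mathrm{Tr}$ be the norm and trace of $\FF[x]/(f)$ over $\FF$. Comparing leading coefficients gives
\[
(-1)^{r-1}\det(\mathrm{Frob}_{\mf q}\mid T_\chi)=S:=\sum_{a\text{ monic},\ \deg a=r-1}\chi_{\mf q}(\mathrm{Nm}\,a).
\]
For $\deg a<r$, the coefficient of $x^{r-1}$ in $a$ is $\mathrm{Tr}(a/f')$. We evaluate
\[
\sum_{a\in\FF[x]/(f)}\chi_{\mf q}(\mathrm{Nm}\,a)\,\psi(\mathrm{Tr}(a/f'))
\]
in two ways. Sorting the terms by that coefficient gives $-g(\chi^r)S$. (The terms with $\deg a<r-1$ contribute $0$ if $\chi^r\ne1$, and $-(N\mf q-1)S$ if $\chi^r=1$.) On the other hand, substituting $a=f'b$ and using the Hasse--Davenport relation gives $(-1)^s\chi_{\mf q}(\mathrm{Nm}\,f')g(\chi)^r$, where $s$ is the number of irreducible factors of $f$ over $\FF$. Now $(-1)^{r-s}=\sgn(\mathrm{Frob}_{\mf q})$ and $\mathrm{Nm}\,f'=(-1)^{r(r-1)/2}\disc(f)$. So $\theta:=\eta_f^{-1}\cdot(\sdet\circ\rho_{J,\ell})$ takes the value $\jj_{\mf q}$ at $\mathrm{Frob}_{\mf q}$.

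By Chebotarev's theorem $\theta$ is independent of $f$. Every $\mf q\nmid m$ is a good prime for some $f$, which gives the remaining assertions.
\end{proof}

\section{A lifting result}\label{sec:lifting}

This section is devoted to the following statement. Part (2) extends the lifting principle of \cite[Section~3]{Ga}. Part (3) shows that one half twist can replace the information modulo $\mf r^2$.

\begin{proposition}\label{prop:lifting}\mbox{}
\begin{enumerate}[(1)]
\item $\Gamma=\{A\in\Un(T)^{S_r}:\sdet A\in\mu_m\}$.
\item A subgroup of $\Gamma$ with the same image as $\Gamma$ in $\Gl(T/\mf r^2T)$ equals $\Gamma$.
\item A subgroup of $\Gamma$ which contains $\sigma_1$ and has the same image as $\Gamma$ in $\Gl(T/\mf rT)$ equals $\Gamma$.
\end{enumerate}
\end{proposition}

We first treat each block separately, and then show that the blocks are independent.

\subsection*{The principal block}
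Let $\hat R:=\ZZ_\ell[[t-1]]$, so that $R_0=\hat R/([q])$. Let $\hat\Gamma$ and $\Pi$ be the closures of the images of $B_r$ and $PB_r$ in $\Gl_{r-1}(\hat R)$. We regard $\N(\hat R)$ as a subgroup of $\Gl_{r-1}(\hat R)$. The element $\sigma_1^2$ corresponds to $Z=-te_1e_1^*$, and its conjugates generate $PB_r$. So $\Pi$ is a pro-$\ell$ subgroup of $\N(\hat R)$, and $\hat\Gamma/\Pi=S_r$.

Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\ZZ_\ell^r$. Suppose that $Z\in\N(\hat R)$ is congruent to $(t-1)^jZ_j$ modulo $(t-1)^{j+1}$, with $Z_j$ constant. Define its \textbf{$j$-th symbol} as the $r\times r$ matrix
\[
M:=\sum_{a,b}(Z_j)_{ab}(\varepsilon_a-\varepsilon_{a+1})(\varepsilon_b-\varepsilon_{b+1})^T .
\]
It has zero row sums, and $M^T=(-1)^jM$ by \eqref{eqn:N}. If we identify $e_a$ with $\varepsilon_a-\varepsilon_{a+1}$, then $A_Z$ acts as $1-(t-1)^{j+1}M$ modulo $(t-1)^{j+2}$. In particular $\tr M=0$ if $Z\in\SN(\hat R)$. Let $\mf a_j$ be the $\ZZ_\ell$-module of all matrices with these three properties.

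The $\binom r2$ standard generators of $PB_r$ have $0$-th symbols $-X_{ab}$, where $X_{ab}:=(\varepsilon_a-\varepsilon_b)(\varepsilon_a-\varepsilon_b)^T$. The $X_{ab}$ form a basis of the symmetric matrices with zero row sums. So if $\Phi$ is the Frattini subgroup of $\Pi$, the $0$-th symbol gives an isomorphism of $S_r$-modules
\begin{equation}\label{eqn:frattini}
\Pi/\Phi\cong\bigoplus_{a<b}\FF_\ell X_{ab}.
\end{equation}

\begin{lemma}\label{lem:principal}
The image of $\Pi$ in $\Gl(T_{R_0})$ is $\mc S_{R_0}\langle\sigma_1^2\rangle$. This holds for all $r\ge5$, and for all $r\ge3$ if $\ell$ is odd.
\end{lemma}
\begin{proof}
One inclusion is clear. For the other we claim first that every element of $\mf a_j$ is the $j$-th symbol of an element of $\Pi$. We have seen this for $j=0$. For $j\ge1$ and $r\ge5$ it is Salter's theorem \cite[Theorem~A and Section~5]{Sa}. He proves that every integral matrix $M$ with zero row sums, zero trace and $M^T=(-1)^jM$ occurs in the expansion $1+(t-1)^{j+1}M+\cdots$ of the unreduced Burau matrix of a pure braid. Our representation is the restriction of his to the sum-zero vectors.

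For odd $\ell$ and $r\ge3$ the claim is elementary. The module $\mf a_j$ is spanned by the matrices $[X_{ab},X_{bc}]$ if $j$ is odd, and by the $X_{bc}-X_{ac}$ if $j$ is even. The symbol of a commutator is, up to sign, the bracket of the symbols. So the claim follows by induction from
\[
[X_{ab},X_{bc}-X_{ab}]=[X_{ab},X_{bc}],\qquad [X_{ab},[X_{ab},X_{bc}]]=2(X_{bc}-X_{ac}).
\]

Determinants of elements of $\Pi$ have the form $t^{2a}$ with $a\in\ZZ_\ell$. If the element has a symbol of trace zero, then its determinant is $1$ modulo $(t-1)^2$, and hence equals $1$. Successive approximation now gives $\SN(\hat R)\subset\Pi$.

By Lemma~\ref{lem:SN} it remains to show that every $Z\in\SN(R_0)$ is the reduction of an element of $\Pi$. The entries of $Q$ are topologically nilpotent. By the contraction principle, $Z\mapsto Z-Z^*QZ$ is therefore a bijection from $\N$ to the Hermitian matrices, both over $\hat R$ and over $R_0$. Hermitian matrices lift by Lemma~\ref{lem:fixed}. So $Z$ lifts to some $\hat Z\in\N(\hat R)$.

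Let $u:=\det A_{\hat Z}$. Then $u\bar u=1$, and $u-1$ is divisible by $t-1$ and by $[q]$. Thus $u=1+(t^q-1)c$ with $c\in\hat R$. We may assume that $t+1$ divides $c$. For odd $\ell$ this is automatic, as $t+1$ is a unit. For $\ell=2$ we multiply $Z$ and $\hat Z$ by $\sigma_1^{qa}\in\Pi$, where $a=-c|_{t=-1}\in\ZZ_2$. Now $z:=(u-1)/(\bar t-t)$ lies in $[q]\hat R$. The matrix $Z_1:=ze_1e_1^*$ belongs to $\N(\hat R)$, satisfies $\det A_{Z_1}=u$, and reduces to $0$ over $R_0$. Hence $\hat Z\circ Z_1^{-1}\in\SN(\hat R)\subset\Pi$ is a lift of $Z$.
\end{proof}

\begin{lemma}\label{lem:principal_lift}
Let $\mc H$ be a subgroup of $\Gamma_{R_0}$. Suppose that $\mc H$ contains $\sigma_1$ and has full image modulo $\mf m$, or that $\mc H$ has full image modulo $\mf m^2$. Then $\mc H=\Gamma_{R_0}$.
\end{lemma}
\begin{proof}
Let $\hat{\mc H}$ be the preimage of $\mc H$ in $\hat\Gamma$. It surjects onto $S_r$, so it is enough to show that $\hat{\mc H}\cap\Pi$ surjects onto $\Pi/\Phi$. In the first case this follows from \eqref{eqn:frattini} by conjugating $\sigma_1^2$.

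In the second case let $\mc K\subset\Pi$ be the kernel of the action on $T_{R_0}/\mf m^2$. Suppose that $q\nmid r$. Then $T_{R_0}/\mf m^2$ surjects onto $V\otimes_\Lambda\ZZ_\ell[\zeta_q]/(1-\zeta_q)^2$. Hence the $0$-th symbol $M$ of an element of $\mc K$ kills the sum-zero vectors of $\FF_\ell^r$. If $\ell\nmid r$, this forces $M\equiv0\pmod\ell$. So $\mc K\subset\Phi$ and we are done.

If $q\nmid r$ and $\ell\mid r$, it forces $M$ to be a multiple of $X:=\sum X_{ab}$ modulo $\ell$. The element $X$ is central in $\hat\Gamma/\Phi$. So $\hat{\mc H}\Phi$ is a normal subgroup of index $1$ or $\ell$, which generates $\hat\Gamma$ together with $X$. But $X$ is represented by a braid of degree $r(r-1)$, and hence lies in every normal subgroup of index $\ell$. So the index is $1$.

Finally, let $q\mid r$. Then $\delta'$ is a unit and $T_{R_0}=V'$. Lemma~\ref{lem:principal} applies to both $r$ and $r-1$, and shows that the images of $PB_r$ and $PB_{r-1}$ have the same closure. Since $\ell\nmid r-1$, the argument above shows that the image of $\mc K$ lies in the Frattini subgroup of this closure. So $\mc H$ contains the closure.
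\end{proof}

\subsection*{The other blocks}
Fix a block $R\ne R_0$. Put $n:=r-1$ if $R$ is regular, and $n:=r-2$ if it is singular. If $r=4$, then $m$ is odd and all blocks are regular. If $\xi$ has order $3$, or if $R$ is symplectic and $\ell=3$, then $6\mid m$. So Setup~\ref{setup} gives:
\begin{equation}\label{eqn:range}
\begin{aligned}
&R\text{ unitary:}&& n\ge3,\text{ and } n\ge5\text{ if }\xi\text{ has order }3;\\
&R\text{ symplectic:}&& n\ge4\text{ is even, and } n\ge6\text{ if }\ell=3.
\end{aligned}
\end{equation}
Our arguments for regular blocks use only \eqref{eqn:range} and the reduction of the Gram matrix modulo $\mf m$. In a singular block they therefore apply to $V'$, and to any free direct summand congruent to $V'$ modulo $\mf m$.

For $j\ge1$, let $\N_j$ be the group of $Z\in\N(R)$ with entries in $\mf m^j$. For $\mc H\subset\N(R)$, let $\gr^j\mc H$ be the additive group of reductions modulo $\mf m^{j+1}$ of the elements of $\mc H\cap\N_j$. If $\mc H\subset\SN(R)$, then $\gr^j\mc H$ lies in
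\[
\mf s_j:=\{Z\in M_{r-1}(\mf m^j/\mf m^{j+1}):Z^*=Z,\ \tr(Z\Omega)=0\}.
\]
Commutators induce the bracket $[Z,Z_1]=Z\Omega Z_1-Z_1\Omega Z$.

Suppose that $R$ is regular. Let $\mf g$ and $\mf h$ be the spaces of trace-zero endomorphisms of $V_R/\mf m$ which are anti-self-adjoint and self-adjoint, respectively. Thus $\mf g=\mf{su}_n$ or $\mf{sp}_n$. The $k$-module $\mf m^j/\mf m^{j+1}$ has a basis of monomials $\ell^a(w-1)^b$ with $a+b=j$, on which the involution acts by $(-1)^b$. The map $Z\mapsto Z\Omega$ identifies $\mf s_j$ with the sum of the spaces $\ell^a(w-1)^b\mf g$ for even $b$ and $\ell^a(w-1)^b\mf h$ for odd $b$. In particular
\[
\mf s_1=\ell\,\mf g\oplus(w-1)\mf h .
\]

\begin{lemma}\label{lem:span}\mbox{}
\begin{enumerate}[(1)]
\item Let $R$ be regular and unitary, and let $p$ be the orthogonal projector of $V_R/\mf m$ onto $ke_1$. The elements $gpg^{-1}-p$, $g\in\SU_n(k)$, span $\mf h$ additively.
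\item Let $R$ be regular and symplectic, and let $Y$ be a non-scalar self-adjoint endomorphism of $V_R/\mf m$. The elements $gYg^{-1}-Y$, $g\in\Sp_n(\FF_\ell)$, span $\mf h$.
\item Let $R$ be singular. Then $\mf s_j$ is spanned by the $B_r$-conjugates of its elements supported on $V'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The form $h/(1+t)$ is Hermitian and $e_1$ is a unit vector for it. Choose an orthonormal basis $y_1,\dots,y_n$, and write $y^\dagger$ for the linear form dual to $y$. The span $\mf h_1$ in question contains all differences of projectors $yy^\dagger$ with $y$ a unit vector. If $x$ is isotropic and orthogonal to $y$, then $\mf h_1$ contains
\[
\phi(a):=(y+ax)(y+ax)^\dagger-yy^\dagger=axy^\dagger+\bar ayx^\dagger+a\bar axx^\dagger\qquad(a\in k).
\]
Since $\phi(a+1)-\phi(a)-\phi(1)=(a+\bar a)xx^\dagger$, it contains $k_0xx^\dagger$ and all $axy^\dagger+\bar ayx^\dagger$. Choose $b$ with $b\bar b=-1$. For distinct $i,j,l$ take $y=y_i$, and take both $x=y_l+by_j$ and $x=y_l+\xi by_j$. As $\xi-1$ is a unit, we obtain successively all the elements
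\begin{equation}\label{eqn:span_h}
ay_jy_i^\dagger+\bar ay_iy_j^\dagger\quad(a\in k),\qquad c\,(y_ly_l^\dagger-y_jy_j^\dagger)\quad(c\in k_0).
\end{equation}
They span $\mf h$.

(2) Choose $x$ such that $x$ and $y:=Yx$ are independent. They are orthogonal, as $Y$ is self-adjoint and $\ell$ is odd. For the transvection $g=1+x\,h(x,\cdot)$ we get
\[
gYg^{-1}-Y=x\,h(y,\cdot)-y\,h(x,\cdot)=:x\wedge y.
\]
The span is stable under $\Sp_n(\FF_\ell)$, so by Witt's theorem it contains $x\wedge y$ for all orthogonal pairs. In a symplectic basis $x_i,y_i$, the space $\mf h$ is spanned by $x_i\wedge x_j$, $y_i\wedge y_j$, $x_i\wedge y_j$ and $(x_i+x_j)\wedge(y_i-y_j)$ for $i\ne j$.

(3) Here $r\ge5$. The submodule $V'':=Re_2+\dots+Re_{r-1}$ is a $B_r$-translate of $V'$. For $a\in\mf m^j/\mf m^{j+1}$, the element $ae_1e_{r-2}^*+\bar ae_{r-2}e_1^*$ lies in $\mf s_j$. The generator $\sigma_{r-1}$ fixes $e_1$ and sends $e_{r-2}$ to $e_{r-2}+te_{r-1}$. So the span contains matrices with any prescribed $(1,r-1)$-entry.

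If this entry of $Z\in\mf s_j$ vanishes, then $Z=Z'+Z''$ with $Z'$, $Z''$ Hermitian and supported on $V'$, $V''$. The element $\tr(Z'\Omega)$ is anti-invariant. It therefore has the form $c-\bar c$, because $\ell$ is odd or $k/k_0$ is \'etale quadratic. Since $\Omega_{32}$ is a unit, it equals $\tr(Z_1\Omega)$ for some $Z_1=ae_2e_3^*+\bar ae_3e_2^*$. Then $Z'-Z_1$ and $Z''+Z_1$ lie in $\mf s_j$ and are supported on $V'$ and $V''$.
\end{proof}

The commutator argument in the next lemma is standard; compare \cite{Bo} and \cite[Section~3]{Ga}.

\begin{lemma}\label{lem:gr}
If a subgroup $\mc H\subset\SN(R)$ surjects onto $\SN(k)$ and $\gr^1\mc H=\mf s_1$, then $\mc H=\SN(R)$.
\end{lemma}
\begin{proof}
It suffices to show that $[\mf s_1,\mf s_j]$ spans $\mf s_{j+1}$. By Lemma~\ref{lem:span}(3) we may assume that $R$ is regular. We then need
\[
[\mf g,\mf g]=\mf g,\qquad[\mf g,\mf h]=\mf h,\qquad[\mf h,\mf h]=\mf g .
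\]
In the unitary case $\mf h=(\xi-\bar\xi)\mf g$, and $\mf g$ is a form of the perfect Lie algebra $\mf{sl}_n$. In the symplectic case, the matrices $\diag(D,\mp D^T)$ with $D\in\mf{sl}_{n/2}$ show that each of the three brackets contains a non-scalar element. We conclude by the irreducibility of $\mf{sp}_n$ under $\Sp_n(\FF_\ell)$ and by Lemma~\ref{lem:span}(2).
\end{proof}

We will use three known theorems. A homology is a diagonalizable map $g$ such that $g-1$ has rank one.
\begin{itemize}
\item (A'Campo \cite{AC}) For even $n$, the Burau image of $B_{n+1}$ at $t=-1$ contains the level $2$ subgroup of $\Sp_n(\ZZ)$. So it surjects onto $\Sp_n(\FF_\ell)$ for odd $\ell$.
\item (Wagner \cite{Wag}, see \cite[Theorem~II.2.3]{MM}) Let $F$ be a finite field and $n\ge3$. Let $G\subset\Gl_n(F)$ be irreducible, primitive and generated by homologies of order at least $3$. Exclude the case where this order is $3$ and $n\le4$. Then, up to conjugacy, there is a subfield $F_1\subset F$ with $\Sl_n(F_1)\subset G\subset\Gl_n(F_1)$ or $\SU_n(F_1)\subset G\subset\Un_n(F_1)$. Here $\Un_n(F_1)$ consists of matrices with entries in $F_1$.
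\item (Vasiu \cite[Theorem~1.3]{Va}) Let $G$ be $\Sl_n$ or the unramified $\SU_n$ over the Witt ring of a finite field $k_0$. Assume $n\ge3$, and $n\ge5$ if $k_0=\FF_2$. A closed subgroup of $G(W(k_0))$ which surjects onto $G(k_0)$ is the whole group.
\end{itemize}
The use of Wagner's theorem for Burau representations over finite fields is not new, cf.\ \cite{Vo}.

\begin{lemma}\label{lem:rigid}
Let $v_1,\dots,v_{r-1}\in V_R$ satisfy $v_i\equiv e_i\pmod{\mf m}$ and $h(v_i,v_i)=1+t$. Let $\mc H\subset\N(R)$ be generated by the elements $\tau_i:=v_iv_i^*/(1-\bar t)$, which act on $V_R$ as $1-v_iv_i^*H$. Then $\mc H'=\SN(R)$ and $\gr^1\mc H'=\mf s_1$.
\end{lemma}
\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:gr} for $\mc H'$. For regular $R$ we identify $Z$ with $A_Z$.

\smallskip\noindent\textbf{Case I: $R$ is regular and unitary.}
Let $F$ be a residue field of $R$ and let $G$ be the image of $\mc H$ in $\Gl_n(F)$. It is generated by the homologies $\sigma_i$, with eigenvalue $\xi$. A non-zero invariant subspace contains some $e_i$, because $H$ is invertible, and then contains all of them. So $G$ is irreducible.

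Suppose that $G$ permutes the summands of a decomposition of $F^n$, and that $\sigma_i$ moves the summand containing $x\ne0$. Then $\sigma_i^2x=(1+\xi)\sigma_ix-\xi x$ lies in no single summand, which is absurd. So $G$ is primitive.

Wagner's theorem applies, and $F_1=F$ because $\det\sigma_1=\xi$ generates $F$. If $k$ is a field, then $G$ lies in a unitary group, which excludes the linear case. If $k=F\times F$, then no automorphism of $F$ inverts $\xi$, which excludes the unitary case. Either way $G$ contains $\SU_n(k)=\SN(k)$. This group is perfect by \eqref{eqn:range}, so $\mc H'$ surjects onto it.

If $k_0=\FF_2$, then $\xi$ has order $3$. So Vasiu's theorem applies, and $\mc H'$ surjects onto $\SU_n(R/(w-1))$. Hence $\gr^1\mc H'$ surjects onto the summand $\ell\,\mf g$. Next, $\tau_1=1+(\xi w-1)p$, where $p$ is the orthogonal projector onto $Rv_1$. A suitable power of $\tau_1$ equals $1+(w-1)p$. Taking its commutators with $\mc H$ and using Lemma~\ref{lem:span}(1), we get $(w-1)\mf h\subset\gr^1\mc H'$. Thus $\gr^1\mc H'=\mf s_1$.

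\smallskip\noindent\textbf{Case II: $R$ is regular and symplectic.}
By A'Campo's theorem $\mc H$, and hence $\mc H'$, surjects onto the perfect group $\Sp_n(\FF_\ell)$. We have
\[
\tau_1^\ell=1-(1+w+\dots+w^{\ell-1})v_1v_1^*H\equiv1-\ell\,e_1e_1^*H\pmod{\mf m^2}.
\]
As $\mf g$ is irreducible and non-trivial, taking commutators gives $\ell\,\mf g\subset\gr^1\mc H'$.

For each non-zero $x\in V_R/\mf m$, choose a conjugate $\tau_x$ of $\tau_1$ in $\mc H$ which reduces to $1-xx^*H$. If $\ell\ne3$, put $g:=\tau_{2x}\tau_x^{-4}$. If $\ell=3$, put $g:=\tau_{x+y}\tau_{x-y}\tau_x^{-2}\tau_y^{-2}$, with $x,y$ independent and orthogonal. Then $g\equiv1\pmod{\mf m}$, and $\det g$ equals $w^{-3}$, respectively $w^{-2}$. So over the ring $R/(\ell,\mf m^2)=\FF_\ell[w]/(w-1)^2$ we have $g=1+(w-1)Y$, with $Y$ self-adjoint and $\tr Y\ne0$.

Over this ring $g$ fixes the common kernel of two, respectively four, linear forms. Their number is less than $n$ by \eqref{eqn:range}. By the Smith normal form, the common kernel contains a vector which is non-zero modulo $\mf m$. So $Y$ is not invertible. Since $\tr Y\ne0$, it is not scalar. Taking commutators of $g$ with $\mc H$ and using Lemma~\ref{lem:span}(2), we get $\gr^1\mc H'=\mf s_1$.

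\smallskip\noindent\textbf{Case III: $R$ is singular.}
By the previous cases, $\mc H'$ contains all elements of $\SN(R)$ supported on $Rv_1+\dots+Rv_{r-2}$, and $\gr^1\mc H'$ contains all elements of $\mf s_1$ supported on $V'$. Since $\tau_i\equiv\sigma_i\pmod{\mf m}$, Lemma~\ref{lem:span}(3) gives $\gr^1\mc H'=\mf s_1$.

For the rest of the proof we work over $k$, where $\Omega v=0$. Taking the $V'$-block of a matrix is a homomorphism $\N(k)\to\Un(V'/\mf m)$, split by the inclusion. By \eqref{eqn:N} its kernel is
\[
\mc E=\{xv^*+vx^*+cvv^*: x\in V'/\mf m,\ c-\bar c=x^*\Omega x\}.
\]
The coordinate $x$ is an equivariant homomorphism $\mc E\to V'/\mf m$. Its kernel $k_0vv^*$ is central in $\N(k)$. The commutator of lifts of $x$ and $y$ is $(x^*\Omega y+\overline{x^*\Omega y})vv^*$, and these elements fill the kernel. So a subgroup of $\mc E$ which surjects onto $V'/\mf m$ equals $\mc E$.

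The $V'$-block $\tau'$ of $\tau_{r-1}$ has the same determinant as $\tau_1$, so it lies in the image of $\mc H$. Hence so does $\tau_{r-1}\circ\tau'^{-1}\in\mc E$. Its coordinate is $x=e'/(1-\bar t)$. This vector is unimodular, because $h(e_{r-2},e')=-1$. As a module for $\SU(V'/\mf m)$ over $\FF_\ell$, the space $V'/\mf m$ is irreducible, or (if $k=k_0\times k_0$) the sum of two non-isomorphic irreducible modules. None of these is trivial. So the vectors $gx-x$ span $V'/\mf m$. The image of $\mc H'$ thus contains $\mc E$ and $\SU(V'/\mf m)$, and equals $\SN(k)$.
\end{proof}

\begin{corollary}\label{cor:block}
We have $\Gamma_R'=\mc S_R$, and the groups $\SN(R)$ and $\mc S_R$ are perfect. A subgroup of $\mc S_R$ with the same image as $\mc S_R$ in $\Gl(T_R/\mf m^2)$ equals $\mc S_R$.
\end{corollary}
\begin{proof}
Take $v_i=e_i$ in Lemma~\ref{lem:rigid}. The $\tau_i$ satisfy the braid relations, since these can be checked over $\ZZ[t^{\pm1},(1-t)^{-1}]$, where $Z\mapsto A_Z$ is injective. So $B_r'$ has dense image in $\SN(R)$, and $\Gamma_R'=\mc S_R$ by Lemma~\ref{lem:SN}.

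For $r\ge5$ the group $B_r'$ is perfect \cite{GL}. For $r=4$ the block is regular and unitary, and $\ell$ is odd. Each element \eqref{eqn:span_h} is conjugate to its negative under $\SU_3(k)$. So $\mf s_1$ has no non-zero coinvariants, and Lemma~\ref{lem:gr} applies to $\SN(R)'$. This proves perfectness.

For regular $R$ the last assertion follows from Lemma~\ref{lem:gr} and the equality $\gr^1\SN(R)=\mf s_1$. The same holds if $R$ is singular and $\delta'$ is a unit, for then $T_R=V'$.

Let $R$ be singular with $\delta'\in\mf m$. Let $\mc K$ and $\mc K_2$ be the kernels of the actions of $\SN(R)$ on $T_R$ and on $T_R/\mf m^2$. Since $T_R/\mf m=V_R/\mf m$, the image of $\mc K_2$ in $\SN(k)$ lies in the central subgroup $k_0vv^*$. An element of $\mc K_2\cap\N_1$ is Hermitian modulo $\mf m^2$, and therefore congruent modulo $\mf m^2$ to $xv^*+vx^*+cvv^*$, with $x\in\delta'V'$ and $c\in\mf m$. Using $\delta\delta'=0$ one checks that
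\[
xv^*+vx^*+(x^*Qx)vv^*\in\mc K .
\]
Moreover, the elements $cvv^*$ of $\mf s_1$ are fixed by conjugation. Hence the image of $\mc K_2$ in $\SN(R)/\mc K(\SN(R)\cap\N_2)$ lies in the second centre. This quotient is perfect. So its second centre equals its centre, and no proper subgroup surjects onto it modulo the centre. The preimage in $\SN(R)$ of the given subgroup contains $\mc K$, and therefore has the same image as $\SN(R)$ modulo $\mf m^2$. Lemma~\ref{lem:gr} finishes the proof.
\end{proof}

\subsection*{Independence of the blocks}

\begin{lemma}\label{lem:goursat}
Let $\mc H$ be a subgroup of $\Gamma$ with the same image as $\Gamma$ in $\Gl(T/\mf rT)$. Suppose that $\mc H'_R=\mc S_R$ for all blocks $R\ne R_0$. Then $\mc H'$ contains $\{1\}\times\prod_{R\ne R_0}\mc S_R$.
\end{lemma}
\begin{proof}
Each $\mc S_R$ is perfect. It is an extension of a simple group $\mc P_R$ by a prosolvable group, where $\mc P_R$ is $\mathrm{PSl}_n(k_0)$, $\mathrm{PSU}_n(k)$ or $\mathrm{PSp}_n(\FF_\ell)$. So $\mc P_R$ is its only simple quotient. In the linear case $k_0\ne\FF_2$. In view of \eqref{eqn:range}, no $\mc P_R$ is involved in an exceptional isomorphism of simple groups \cite[Proposition~2.9.1]{KL}. In particular none of them is alternating.

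Suppose that $\mc H'$ does not surject onto $\mc S_{R_1}\times\mc S_{R_2}$ for two distinct blocks. By Goursat's lemma there is an isomorphism $\mc P_{R_1}\to\mc P_{R_2}$ compatible with the maps from $\mc H'$. It commutes with conjugation by $\sigma_1$, because $\mc H$ contains an element congruent to $\sigma_1$ modulo $\mf r$. Both blocks must be unitary, with the same $n$. The isomorphism is composed of a conjugation, a field isomorphism and possibly the inverse transpose \cite[Theorem~2.1.4]{KL}. As $\mc P_{R_i}$ has trivial centralizer in $\mathrm{PGl}_n$, it matches the two projective images of $\sigma_1$. These have eigenvalues $(\xi,1,\dots,1)$, and $n\ge3$. So the two values of $\xi$ are conjugate over $\FF_\ell$ up to inversion. This means that $R_1=R_2$, a contradiction.

A subgroup of a finite product of perfect groups which surjects onto all pairs of factors is the whole product \cite[Lemma~5.2.2]{Ri}. So $\mc H'$ surjects onto $\prod_{R\ne R_0}\mc S_R$. The composition factors of $\Gamma_{R_0}$ are cyclic or alternating. Thus $\mc H'_{R_0}$, which surjects onto $A_r$ with pro-$\ell$ kernel, has no non-trivial quotient in common with this product. Another application of Goursat's lemma ends the proof.
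\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lifting}]
(1) The inclusion $\subset$ holds because $\sdet\sigma_i=t$. Let $A$ belong to the right-hand side. After multiplying by a braid, we may assume that $A$ is trivial on $T/(1-t)T$, so that $\det A=t^a$. If $m$ is odd, we may take $a$ even. If $m$ is even, then $A$ acts symplectically on the $(-1)$-eigenspace of $t$, so $a$ is even. After multiplying by $\sigma_1^{-a}$, we have $A\in\prod_R\mc S_R$.

By Lemma~\ref{lem:principal}, the closure of the image of $PB_r$ contains an element $\gamma$ with $\gamma_{R_0}=A_{R_0}$. Its determinant is a power of $t$ which is trivial in $R_0$, and so has order prime to $\ell$. As $\mc S_{R_0}$ is a pro-$\ell$ group, we may replace $\gamma$ by its pro-$\ell$ component. Then $\det\gamma=1$, so $\gamma^{-1}A\in\{1\}\times\prod_{R\ne R_0}\mc S_R$. This group lies in $\Gamma$ by Corollary~\ref{cor:block} and Lemma~\ref{lem:goursat}.

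(2) and (3). Let $\mc H$ be the given subgroup. In both cases $\mc H_{R_0}=\Gamma_{R_0}$ by Lemma~\ref{lem:principal_lift}. We claim that $\mc H'_R=\mc S_R$ for $R\ne R_0$. In case (2) this is Corollary~\ref{cor:block}. In case (3), note that $\sigma_i\sigma_{i+1}e_i=te_{i+1}$. So there are $g_i\in\mc H$ with $t^{1-i}g_ie_1\equiv e_i\pmod{\mf rT}$. Lift $t^{1-i}g_ie_1$ to a vector $v_i\in V_R$ congruent to $e_i$. Then $h(v_i,v_i)=1+t$, and the element $\tau_i$ of Lemma~\ref{lem:rigid} acts on $T_R$ as $g_i\sigma_1g_i^{-1}\in\mc H$. The claim follows from Lemmas~\ref{lem:rigid} and~\ref{lem:SN}.

By Lemma~\ref{lem:goursat}, $\mc H'=\Gamma_{R_0}'\times\prod_{R\ne R_0}\mc S_R=\Gamma'$. So $\mc H$ is normal in $\Gamma$, with procyclic quotient. The quotient is a pro-$\ell$ group, since the kernel of reduction modulo $\mf r$ surjects onto it. The only normal subgroup of index $\ell$ in $\Gamma$ is the kernel of $\chi\circ\sdet$, for $\chi$ of order $\ell$. This character factors through $\Gamma_{R_0}=\mc H_{R_0}$, so it is non-trivial on $\mc H$. Hence $\mc H=\Gamma$.
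\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:kummer}}\label{sec:proofs}

Write $G:=\rho_{J,\ell}(\Gal_K)$. It lies in $\GU(T)^{\Gal(f)}$, and $\nu\circ\rho_{J,\ell}$ is the cyclotomic character. By Proposition~\ref{prop:det} and Chebotarev's theorem, $G\subset\mc G^{\Gal(f)}$ and $G$ surjects onto $\mc D/\mu_m$. By Proposition~\ref{prop:lifting}(1), the kernel of $\mc G\to\mc D/\mu_m$ is $\Gamma$. Therefore
\begin{equation}\label{eqn:generic}
\mc G=\Gamma\cdot G,\qquad G\cap\Gamma=\rho_{J,\ell}(\Gal_L).
\end{equation}
In particular $\mc G$ is the image of $\pi_1(\mc X_K)$. In other words, it is the Galois image for the polynomial with indeterminate coefficients.

\begin{lemma}\label{lem:inertia}
If \eqref{eqn:star} holds for a prime $\mf p\nmid m$, then $G$ contains a $\mc G$-conjugate of $\sigma_1$.
\end{lemma}
\begin{proof}
Let $D\in\mc O_K[a_1,\dots,a_r]$ be the discriminant of the universal monic polynomial. Let $\mc A$ be the strict henselization of this ring at the point $f\bmod\mf p$. The polynomial $f$ defines a local homomorphism from $\mc A$ to the strict henselization of $\mc O_K$ at $\mf p$, which sends $D$ to a uniformizer. So $D$ is part of a regular system of parameters of $\mc A$. Since $D$ is non-zero modulo $\mf p$, the domain $\mc A/(D)$ has characteristic zero.

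By Abhyankar's lemma \cite[XIII, \S5]{SGA}, the connected finite \'etale covers of $\mc A[1/D]$ are obtained by adjoining roots of $D$ of order prime to $\mf p$. So two groups surject onto $\pi_1(\mc A[1/D])$: the inertia group at the generic point of $D=0$, and, via $f$, the inertia group of $K$ at $\mf p$. Their images in $\mc G$ are therefore conjugate. The discriminant hypersurface is geometrically irreducible, and a small loop around it is a conjugate of $\sigma_1$. So the first image is generated by a conjugate of $\sigma_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inclusion was proved above, and the conditions in (a) and (b) are clearly necessary. By \eqref{eqn:generic} it suffices to show in each case that $G\cap\Gamma=\Gamma$.

(a) An element of $G$ with the same image in $\mc D$ as an element of $\Gamma$ lies in $\Gamma$. So $G\cap\Gamma$ and $\Gamma$ have the same image modulo $\mf r^2$. Apply Proposition~\ref{prop:lifting}(2).

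(b) After conjugating $G$ in $\mc G$, we may assume that $\sigma_1\in G$, by Lemma~\ref{lem:inertia}. The group $G\cap\Gamma$ is normal in $G$. So its image modulo $\mf r$ is normal in the image of $\mc G$, and contains $\sigma_1$. The conjugates of $\sigma_1$ generate $\Gamma$. Hence $G\cap\Gamma$ and $\Gamma$ have the same image modulo $\mf r$, and Proposition~\ref{prop:lifting}(3) applies. If $m=q$, then $\mf r=(\ell,1-t)$ and the image of $\mc G$ modulo $\mf r$ is $S_r$.

(c) Since $\mc G$ is the image of $\pi_1(\mc X_K)$, the polynomials with a smaller image modulo $\mf r$ form a thin set. Such a set has density zero \cite[\S9.2 and \S13.1]{Se}.

Let $\mf p$ be a prime of large norm. The discriminant hypersurface has $\gg(N\mf p)^{r-1}$ smooth points modulo $\mf p$, namely the polynomials with one double root and all other roots simple. For each of them, a proportion $1-1/N\mf p$ of the lifts modulo $\mf p^2$ satisfies \eqref{eqn:star}. So \eqref{eqn:star} holds at $\mf p$ with density $\gg1/N\mf p$. These conditions are independent for any finite set of primes, and $\sum1/N\mf p$ diverges. Hence the polynomials satisfying \eqref{eqn:star} at some $\mf p\nmid m$ have density one. Now apply (b).
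\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kummer}]
Here $\Lambda=R_0$ is regular. By \eqref{eqn:generic}, $G=\mc G^{\Gal(f)}$ if and only if $\rho_{J,\ell}(\Gal_L)=\Gamma^{\Gal(f)}$.

Let $J_1$ be the Jacobian of $y^\ell=f(x)$ and let $\lambda=1-\zeta_\ell$. The map $(x,y)\mapsto(x,y^{m/\ell})$ identifies $T_\ell J_1$ with $V\otimes_\Lambda\ZZ_\ell[\zeta_\ell]$. Since $\ell\nmid r$, an element of $\Pi$ acts trivially on $J_1[\lambda^2]$ if and only if its $0$-th symbol vanishes modulo $\ell$. By \eqref{eqn:frattini}, the kernel of the action of $\Gamma$ on $J_1[\lambda^2]$ is thus the Frattini subgroup of the pro-$\ell$ group $\Gamma^{\{1\}}$, and has index $\ell^{\binom r2}$ in it. So a subgroup of $\Gamma^{\Gal(f)}$ is the whole group if and only if it acts on $J_1[\lambda^2]$ through a group of order $|\Gal(f)|\,\ell^{\binom r2}$.

Finally, descent gives
\[
K(J_1[\lambda^2])=K\bigl(\alpha_1,\dots,\alpha_r,\sqrt[\ell]{\alpha_i-\alpha_j}:i\ne j\bigr),
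\]
see \cite[Corollary~3.0.8]{Ar} and \cite[Section~4]{Ga}, and \cite{Y1} for $\ell=2$. The theorem follows.
\end{proof}

\begin{example}\label{ex:x8}
We verify Example~\ref{ex:intro}(2), using valuations as in \cite[Lemma~4.1]{Ga}. We have
\[
x^8+x+1=(x^2+x+1)(x^6-x^5+x^3-x^2+1).
\]
Both factors are irreducible over $\QQ$ \cite{Sel}. Their discriminants are $-3$ and $-14731$, where $14731$ is prime, and their resultant is $19$. Let $M$ be the splitting field over $\QQ$. It is ramified only at $3$ and $14731$, and the inertia groups are generated by transpositions. Since they generate $\Gal(M/\QQ)$, this group is $S_2\times S_6$.

Let $\mf P$ be a prime of $M$ above $3$, $19$ or $14731$. Then
\[
\sum_{i<j}\ord_{\mf P}(\alpha_i-\alpha_j)=\tfrac12\ord_{\mf P}(3\cdot19^2\cdot14731)=1.
\]
So one difference is a uniformizer at $\mf P$ and the others are units. The three rational primes account for the three orbits of $S_2\times S_6$ on pairs, so every pair occurs. The field $L$ is unramified over $\QQ$ outside $\ell$. Hence $L\cap M=\QQ$, and the $28$ differences are independent modulo $\ell$-th powers in $LM$. By Kummer theory, the condition of Theorem~\ref{thm:kummer} holds.
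\end{example}

\section{The endomorphism character}\label{sec:char}

In this section $m=\ell$ is odd, $\ell\nmid r$ and $K=\QQ(\zeta_\ell)$. We compute the image $\mc D_J$ of the endomorphism character $\det\circ\rho_{J,\ell}$. The bound of \cite{Ga} comes from the restriction of this character to inertia at $\lambda$. To get the exact index we also measure the contribution of the class group.

\begin{proof}[Proof of Theorem~\ref{thm:DJ}]
The Gauss sums $g(\chi)$ are congruent to $1$ modulo $\lambda$. So $\theta$ takes values in $1+\lambda\Lambda=\mu_\ell\times\mc U$, and factors through $\mf X$. Let $\theta_1:\mf X\to\mc U$ be its second component. By Proposition~\ref{prop:det},
\[
\mu_{2\ell}\mc D_J=\mu_{2\ell}\times\theta_1(\mf X).
\]
We have $\jj_{\sigma\mf q}=\sigma(\jj_{\mf q})$ for $\sigma\in\Gal(K/\QQ)$. So $\theta_1$ is equivariant, and its image is the product of the groups $\theta_1(\mf X^{(i)})\subset\mc U^{(i)}\cong\ZZ_\ell$. The identity $\jj_{\mf q}\bar\jj_{\mf q}=(N\mf q)^{r-1}$ shows that the even components together give $1+\ell(r-1)\ZZ_\ell$.

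Let $i$ be odd, and let $\mathrm{Cl}$ be the $\ell$-part of the class group of $K$. The minus part of $\mc O_K^\times\otimes\ZZ_\ell$ is $\mu_\ell$. So class field theory \cite[Corollary~13.6]{Was} gives an exact sequence
\begin{equation}\label{eqn:cft}
0\to\mc U^{(i)}\to\mf X^{(i)}\to\mathrm{Cl}^{(i)}\to0 .
\end{equation}
Let $\varsigma_a\in\Gal(K/\QQ)$ send $\zeta_\ell$ to $\zeta_\ell^a$. By Stickelberger's theorem \cite[\S6.2]{Was}, we have $(\jj_{\mf q})=\mf q^\Theta$, where
\[
\Theta=\sum_{a=1}^{\ell-1}\lfloor ra/\ell\rfloor\,\varsigma_{-a}^{-1}.
\]
Extend $\jj$ multiplicatively to ideals. For $\alpha\in K^\times$ prime to $\ell$, the quotient $\jj_{(\alpha)}/\alpha^\Theta$ is a unit whose conjugates all have absolute value $1$. It is therefore a root of unity. Hence, up to the sign convention in the reciprocity map, $\theta_1$ acts on $\mc U^{(i)}$ as raising to the power
\[
\sum_{a=1}^{\ell-1}\Bigl(\frac{ra}{\ell}-\Bigl\{\frac{ra}\ell\Bigr\}\Bigr)\omega(a)^{-i}=(r-\omega(r)^i)\,B_{1,\omega^{-i}}.
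\]
This number is non-zero. As $\mf X^{(i)}$ has rank one, the kernel of $\theta_1$ on it is exactly $\mf T^{(i)}$. By \eqref{eqn:cft},
\[
[\theta_1(\mf X^{(i)}):\theta_1(\mc U^{(i)})]=|\mathrm{Cl}^{(i)}|/|\mf T^{(i)}| .
\]
For $i>1$, the theorem of Mazur and Wiles \cite{MW} states that $\ord_\ell|\mathrm{Cl}^{(i)}|=\ord_\ell B_{1,\omega^{-i}}$. For $i=1$ we have $\mathrm{Cl}^{(1)}=0$, hence $\mf T^{(1)}=0$, and $\ord_\ell B_{1,\omega^{-1}}=-1$ \cite[\S6.3]{Was}. In both cases $\theta_1(\mf X^{(i)})=(\mc U^{(i)})^{n_i}$.

The formula for $\kappa$ follows, because
\[
\mc U_{\ell,r}=\mu_{2\ell}\times(1+\ell(r-1)\ZZ_\ell)\times\prod_{i\text{ odd}}\mc U^{(i)}.
\]
Finally, by the reflection theorem \cite[Theorem~3.1]{Gr}, the groups $\mf T^{(i)}$ and $\mathrm{Cl}^{(1-i)}$ have the same $\ell$-rank. So $\mf T^-=0$ if and only if $\mathrm{Cl}^+=0$.
\end{proof}

If \eqref{eqn:star} holds, then $\det\sigma_1=-t$ belongs to $\mc D_J$ by Lemma~\ref{lem:inertia}. In that case $\mu_{2\ell}\subset\mc D_J$, and Theorem~\ref{thm:DJ} describes $\mc D_J$ itself.

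\end{document}
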